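\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ul}[1]{\underline{\mathbf{#1}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\KS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{span}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cond}{Condition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

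\newcommand{\pf}{\noindent {\bf Proof:}\quad }

\title{Null directions and eleven-dimensional supergravity backgrounds
with 23 Killing spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We attach a linear datum in nine Euclidean dimensions to each null direction
of an eleven-dimensional supergravity background, and we determine the data
which can carry exactly seven spinors.
As an application we prove that no simply connected background has exactly
23 Killing spinors, although 22 and 24 both occur.
\end{abstract}

\tableofcontents

\section{Introduction}

The first invariant of a solution of eleven-dimensional supergravity
\cite{CJS} is the number $N\leq 32$ of its linearly independent Killing spinors.
It is an old problem to decide which values of $N$ occur (cf.~\cite{Du}).
The backgrounds with $N=32$ are classified in \cite{FP}.
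Gran, Gutowski, Papadopoulos and Roest \cite{GGPR} excluded $N=31$, and
Gran, Gutowski and Papadopoulos \cite{GGP} excluded $N=30$.
On the other hand, plane waves with $N=18,20,22,24$ are constructed in
\cite{CLP,GH}, and one with $N=26$ is constructed in \cite{Mi}.
The last five numbers are even. Let us see the reason in an example.

A plane wave with constant coefficients is given by a 3-form $\theta$ and
a symmetric endomorphism $A$ of $\R^9$.
Besides 16 standard Killing spinors it has one for each solution
$s\in \R^{16}$ of
\begin{equation}\label{eq:intro}
  (9\theta^2x+6\theta x\theta+x\theta^2)s=(Ax)s \qquad (x\in \R^9),
\end{equation}
where the products are taken in the Clifford algebra.
Let $\theta=e_9\sum_{j=1}^4m_je_{2j-1}e_{2j}$, and let $A$ be a scalar $a_j$
on the $j$-th coordinate plane and a scalar $a_0$ on $e_9$.
A complex spinor of weight $\epsilon\in\{\pm1\}^4$ solves \eqref{eq:intro}
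if and only if
\begin{equation}\label{eq:intro2}
  a_j=-(6\epsilon_jm_j-2\mu)^2,\qquad a_0=-16\mu^2,\qquad
  \text{where } \mu=\textstyle\sum_j\epsilon_jm_j .
\end{equation}
These conditions are invariant under $\epsilon\mapsto-\epsilon$, so the
solutions come in pairs.
This argument depends on the special form of the solution. It gives no
information on a wave with rotating coefficients (cf.~\cite{BMO}), and none on
a general background.

The purpose of this paper is to prove that {\it no simply connected background
has $N=23$} (Theorem \ref{thm:main}).
We make no assumption on the form of the metric or the flux, and we do not
assume completeness or compactness.
To the author's knowledge this case has been open.
In \cite{GGPR,GGP} it is shown that the given number of Killing spinors
forces maximal supersymmetry.
No such statement holds for 23, because of the examples with $N=24$ and $26$.
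Instead we show that 23 Killing spinors would force a rotational symmetry
which acts on them as a complex structure.
The case $N=21$ is not decided here (see Remark \ref{rem:21}).

The proof is pointwise.
If $N=23$, then the Killing spinors annihilated at a point by a generic null
vector form a 7-dimensional space $E$.
The bracket of the Killing superalgebra induces a symmetric product
$E\times E\to\so(9)$, and the products of orthogonal spinors span a Lie
algebra $\h$.
When $\h$ is abelian we obtain a Clifford module structure, and a trace formula
bounds the multiplicity of an eigenvalue.
When $\h$ is not abelian its simple ideals are small.
In the end the component of the flux along the null direction has one of three
non-zero normal forms, and it determines the corresponding components of the
curvature and of the derivative of the flux.

The paper is organized as follows.
In Section 2 we recall the Killing superalgebra and introduce null data.
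In Sections 3 and 4 we treat the abelian and the non-abelian case, respectively.
In Section 5 we apply the classification to backgrounds.
Section 6 is an appendix containing a table of branching rules.

\paragraph{Notation and Terminology.}
Vector spaces and modules are real unless otherwise stated.
Clifford algebras are defined by $xy+yx=2(x|y)$, and forms are identified with
elements of the Clifford algebra.
For an orthonormal basis we write $e_{i_1\cdots i_k}=e_{i_1}\cdots e_{i_k}$.
In the Euclidean case these forms ($i_1<\cdots<i_k$) are orthonormal.
We identify $\so(V)$ with $\Lambda^2V$. It acts on spinors by Clifford
multiplication and on forms by $\xi.a:=[\xi,a]$.
The {\it support} of a form is the smallest subspace whose exterior algebra
contains it.

We denote by $W$ a 9-dimensional Euclidean space and by $\Sigma\simeq\R^{16}$
an irreducible Clifford module, with invariant inner product $\la\cdot,\cdot\ra$.
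A $k$-form is symmetric on $\Sigma$ if $k\equiv0,1\bmod 4$ and skew otherwise,
and $\tr(a^Tb)=16(a|b)$ for forms of degree at most 4.
Given an orthonormal basis of $W$, the space $\Sigma\otimes\C$ is the sum of 16
lines of {\it weight} $\epsilon\in\{\pm1\}^4$, on which
$e_{2j-1}e_{2j}=i\epsilon_j$.
The vector $e_9$ acts by $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$ up to a fixed sign.
We write $\ul{d}$ for the irreducible real $\su(2)$-module of dimension $d$.

\section{Killing spinors along a null direction}

\subsection{The Killing superalgebra}

A {\it background} is a connected Lorentzian spin manifold $M$ of dimension 11
and signature $(-,+,\dots,+)$, with a 4-form $F$ satisfying the field equations.
We only need to know that these equations express $dF$, $d{*}F$ and the Ricci
tensor as equivariant polynomials in $F$.
The spinor module $S$ is 32-dimensional. It has a symplectic form $B$ with
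$B(Xs,t)=-B(s,Xt)$ for vectors $X$.
A {\it Killing spinor} is a parallel section for the connection
\begin{equation}\label{eq:D}
  D_X=\nabla_X+\beta_X,\qquad \beta_X=\tfrac{1}{24}(3FX-XF).
\end{equation}
The dimension of the space of Killing spinors is denoted by $N$.
For Killing spinors $s,t$ define a vector field $K(s,t)=K(t,s)$ by
$(K(s,t)|X)=B(s,Xt)$.
Recall that the Lie derivative of a tensor or spinor field along a Killing
field $K$ is $\mathcal{L}_K=\nabla_K-\nabla K$, where $\nabla K$ acts as the
skew endomorphism $X\mapsto\nabla_XK$.

\begin{thm}[\cite{GP,FMP,FH}]\label{thm:ksa}
  Let $s,t$ be Killing spinors and $K=K(s,t)$.
  \\
  (1) $K$ is a Killing field, $\mathcal{L}_KF=0$, and $\mathcal{L}_K$ preserves
  the space of Killing spinors.
  \\
  (2) $\mathcal{L}_{K(s,s)}s=0$.
  \\
  (3) If $N>16$, the fields $K(s,t)$ span the tangent space at every point.
\end{thm}

\subsection{Null data}

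Let $\theta\in\Lambda^3W$. For $s,t\in\Sigma$ define $f(s,t)=f(t,s)\in\so(W)$
by polarizing
\begin{equation}\label{eq:f}
  (f(s,s).x\,|\,y)=-\la(3\theta x+x\theta)s,\,ys\ra\qquad(x,y\in W).
\end{equation}
The right hand side vanishes for $x=y$ since $\theta$ is skew. Set
$$
  \kappa(s,t):=\la s,t\ra\theta+f(s,t).
$$
For a subspace $E\subset\Sigma$ let $\h$ be the span of the $f(s,t)$ with
$s,t\in E$ and $s\perp t$. This is the image of the traceless part of $\Sym^2E$.

\begin{cond}\label{cond:1}
  Let $\theta,\theta'\in\Lambda^3W$, let $A$ be a symmetric endomorphism of $W$,
  and let $0\ne E\subset\Sigma$. We assume the following for all $s,t\in E$.
  \\
  (1) For all $x\in W$,
  \begin{equation}\label{eq:M}
    (9\theta^2-3\theta')xs+6\theta x\theta s+x(\theta^2-\theta')s=(Ax)s .
  \end{equation}
  (2) $[f(s,t),\theta]=\la s,t\ra\theta'$.
  \\
  (3) $\kappa(s,t)E\subset E$ and $\kappa(s,s)s=0$.
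  \\
  (4) $\h$ commutes with $A$.
\end{cond}

We call a quadruple $(\theta,\theta',A,E)$ satisfying Condition \ref{cond:1}
a {\it null datum}.
By (2) and (3), $\h$ annihilates $\theta$ and preserves $E$.
Hence $f$ and $\kappa$ are $\h$-equivariant, and $\h$ is a Lie subalgebra of $\so(W)$.
Polarizing (3) we get the Jacobi identity
\begin{equation}\label{eq:jacobi}
  \kappa(s,t)u+\kappa(t,u)s+\kappa(u,s)t=0\qquad(s,t,u\in E).
\end{equation}

Now fix a point $p$ of a background. Set $V=T_pM$ and let $\KS\subset S$ be
the space of values of Killing spinors at $p$.
Let $n,\bar n\in V$ be null with $(n|\bar n)=1$, and set
$W=\{n,\bar n\}^\perp\simeq n^\perp/\R n$.
Then $\Sigma=\Sigma_n:=\ker n\subset S$ is a Lagrangian subspace and an
irreducible Clifford module for $W$, and $S=\Sigma\oplus\bar n\Sigma$.
We always take $n$ in the half of the null cone for which the definite form
$\la s,t\ra:=B(s,\bar nt)$ on $\Sigma$ is positive. Set
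\begin{equation}\label{eq:data}
  \theta_n=-\tfrac1{12}\,\iota_nF|_W,\qquad
  \theta'_n=-\tfrac1{12}\,\iota_n\nabla_nF|_W,\qquad
  E_n=\KS\cap\Sigma_n .
\end{equation}
Let $R$ be the Riemann curvature and define $A_n$ by
$R(n,x)s\equiv-\frac12\bar n(A_nx)s\bmod\Sigma$ for $x\in W$, $s\in\Sigma$.
Then $A_n$ is a fixed non-zero multiple of the Jacobi operator
$x\mapsto R(x,n)n$ on $n^\perp/\R n$.

\begin{prop}\label{prop:datum}
  If $E_n\neq0$, then $(\theta_n,\theta'_n,A_n,E_n)$ is a null datum.
\end{prop}

\pf
We drop the index $n$.
The form $F_p$ is the sum of $-12\bar n\theta$ and of terms which preserve $\Sigma$.
So for $s\in\Sigma$ and $x\in W$ we obtain from \eqref{eq:D}
\begin{equation}\label{eq:beta}
  \beta_ns=\theta s,\qquad
  \beta_n\bar ns\equiv-3\bar n\theta s,\qquad
  \beta_xs\equiv-\tfrac12\bar n(3\theta x+x\theta)s \pmod\Sigma .
\end{equation}
The curvature
$R(n,x)+(\nabla_n\beta)_x-(\nabla_x\beta)_n+[\beta_n,\beta_x]$
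of $D$ annihilates $\KS$. Its third term preserves $\Sigma$, and
$$
  (\nabla_n\beta)_xs\equiv-\tfrac12\bar n(3\theta'x+x\theta')s,\qquad
  [\beta_n,\beta_x]s\equiv\tfrac12\bar n(9\theta^2x+6\theta x\theta+x\theta^2)s .
$$
This proves \eqref{eq:M}.

Let $s,t\in E$ and $K=K(s,t)$. Then $K_p=\la s,t\ra n$, and
$$
  (\nabla_XK|Y)=-B(t,Y\beta_Xs)-B(s,Y\beta_Xt).
$$
By \eqref{eq:beta}, $(\nabla K)_p$ annihilates $n$ and induces $f(s,t)$ on
$n^\perp/\R n$. Hence it acts on $\Sigma$ as $f(s,t)$.
Now $\mathcal{L}_KF=0$ gives (2).
For $u\in E$ we have $(\mathcal{L}_Ku)_p=-\kappa(s,t)u$, so Theorem
\ref{thm:ksa} gives (3).
If $s\perp t$, then $K_p=0$ and $(\nabla K)_p$ annihilates $R_p$. This gives (4).
\qed

\begin{rem}\label{rem:lift}
  The proof shows that every element of $\h$ is induced by an element of
  $\so(V)$ which annihilates $n$ and $F_p$.
\end{rem}

\begin{rem}
  Equation \eqref{eq:M} is the equation for the supernumerary Killing spinors
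  (cf.~\cite{CLP,GH,BMO}) of the Penrose limit \cite{BFP} along $n$.
  Conditions (2) and (3) are null components of the algebraic relations
  studied in \cite{FS}.
  Note that $E$ need not be the space of all solutions of \eqref{eq:M}.
\end{rem}

\subsection{Formulae for the product}

For $\xi\in\Lambda^2W$ define $v_\xi\in W$ by $(v_\xi|x)=(\theta\,|\,\xi\wedge x)$.

\begin{lem}\label{lem:F}
  For $s,t\in\Sigma$ we have
  \begin{equation}\label{eq:F}
    (f(s,t)|\xi)=\la s,(\xi\wedge\theta+2v_\xi)t\ra .
  \end{equation}
  If $[\xi,\theta]=0$ and $v_\xi=0$, this is equal to $\la s,\xi\theta t\ra$.
\end{lem}

\pf
Let $\xi=xy$ with $x,y$ orthonormal, and write
$\theta=\theta_0+x\theta_1+y\theta_2+xyv_\xi$ with $\theta_j$ supported in
$\{x,y\}^\perp$.
The symmetric part of $3y\theta x+yx\theta$ is $2xy\theta_0+4v_\xi$.
Since $(f.x|y)=-2(f|xy)$, we obtain \eqref{eq:F}.
The last assertion follows from
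$\xi\theta=\xi\wedge\theta+\frac12[\xi,\theta]-v_\xi$.
\qed

\medskip

Since $\mathrm{Spin}(9)$ is transitive on unit spinors, every unit $s\in\Sigma$
satisfies $es=s$ for some unit $e\in W$.
Let $\Sigma_\pm$ be the $\pm1$-eigenspaces of $e$.
Then $Ws=\R s\oplus\Sigma_-$, and $\so(e^\perp)$ maps isomorphically onto
$\so(\Sigma_+)$ by triality.

\begin{lem}\label{lem:chiral}
  Write $\theta=e\sigma+\theta_0$ with $\sigma,\theta_0$ supported in $e^\perp$.
  Let $\sigma_s\in\so(e^\perp)$ act on $\Sigma_+$ by
  $t\mapsto\la s,t\ra\sigma s-\la\sigma s,t\ra s$.
  \\
  (1) The $\so(e^\perp)$-component of $f(s,s)$ is $3\sigma-4\sigma_s$.
  \\
  (2) $\la(3\theta-f(s,s))t,t'\ra=0$ for all $t,t'\in(Ws)^\perp$.
\end{lem}

\pf
Let $\xi\in\so(e^\perp)$. Odd forms on $e^\perp$ exchange $\Sigma_+$ and $\Sigma_-$,
so \eqref{eq:F} gives
$$
  (f(s,s)|\xi)=\la s,(\xi\wedge\sigma)s\ra+2(\xi|\sigma)
  =3(\xi|\sigma)-\la\xi s,\sigma s\ra .
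$$
On the other hand,
$(\xi|\sigma_s)=\frac18\tr_{\Sigma_+}(\xi^T\sigma_s)=\frac14\la\xi s,\sigma s\ra$.
This proves (1).
The space $(Ws)^\perp$ is the complement of $s$ in $\Sigma_+$, and there the
inner product in (2) equals $4\la\sigma_st,t'\ra=0$.
\qed

\begin{lem}\label{lem:weight}
  Let $\theta=e_9\sum_jm_je_{2j-1}e_{2j}$ and $\theta'=0$.
  Let $s$ have weight $\epsilon$ and set $\mu=\sum_j\epsilon_jm_j$.
  The left hand side of \eqref{eq:M} is $-(6\epsilon_jm_j-2\mu)^2xs$ if $x$ is
  in the $j$-th coordinate plane, and it is $-16\mu^2xs$ if $x=e_9$.
\end{lem}

\pf
If $\theta s=i\nu s$ and $\theta xs=i\nu'xs$, then the left hand side is
$-(3\nu'+\nu)^2xs$.
Up to a common sign, $(\nu,\nu')$ is $(\mu,2\epsilon_jm_j-\mu)$ in the first
case and $(\mu,\mu)$ in the second.
\qed

\begin{lem}\label{lem:abelian}
  Consider a null datum with $\h$ abelian. Let $\rho$ be the average of
  $f(s,s)$ over an orthonormal basis of $E$, and set $\Lambda=3\theta-\rho$.
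  Then $\rho$ commutes with $\h$, $\theta'=[\rho,\theta]$, and both $\h$ and
  $\theta+\rho$ annihilate $E$. Moreover,
  \begin{equation}\label{eq:rot}
    \Lambda^2xs+2\Lambda(\rho.x)s+(\rho.\rho.x)s=(Ax)s\qquad(x\in W,\ s\in E).
  \end{equation}
\end{lem}

\pf
The first two assertions follow from equivariance and (2) of Condition \ref{cond:1}.
Since $\kappa(s,s)\in|s|^2(\theta+\rho)+\h$, the skew operators $\kappa(s,s)$ on
$E$ commute with each other.
In a basis of $E\otimes\C$ of common eigenvectors, the $j$-th coordinate of
$\kappa(s,s)s$ is $q_j(s)s_j$ with a quadratic form $q_j$.
So all $q_j$ vanish, and all $\kappa(s,t)$ annihilate $E$.
Finally, the left hand side of \eqref{eq:rot} expands to
$$
  (9\theta^2x-3[\rho,\theta]x-6\theta x\rho+x\rho^2)s .
$$
This is the left hand side of \eqref{eq:M}, because $\rho s=-\theta s$ and
hence $\rho^2s=(\theta^2-\theta')s$.
\qed

\subsection{Normal forms}

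Given an orthonormal basis of $W$, set $\zeta_j=e_{2j-1}+ie_{2j}$ and
$$
  \w=e_{12}+e_{34}+e_{56},\qquad \Omega=\zeta_1\zeta_2\zeta_3 .
$$
These forms define a subalgebra $\su(3)\subset\so(6)$.
Let $\so(3)_\Delta\subset\su(3)$ be the subalgebra of real matrices.
The $\so(3)_\Delta$-invariant 2-forms on $\R^6$ are the multiples of $\w$.
The invariant 3-forms are the sums $\mathrm{Re}(\alpha\Omega)+\psi$ with
$\alpha\in\C$ and $\psi$ in the plane
$$
  \Psi=\{\mathrm{Re}\,\gamma(\bar\zeta_1\zeta_2\zeta_3+\zeta_1\bar\zeta_2\zeta_3
  +\zeta_1\zeta_2\bar\zeta_3)\mid\gamma\in\C\},
$$
which is rotated by $\w$.

\begin{df}\label{df:types}
  A null datum is {\it standard} if $\theta'=0$ and it has one of the following
  forms in some orthonormal basis, with $m\neq0$.
  \begin{description}
  \item[Type 0.] $\theta=0$ and $A=0$.
  \item[Type I.] $\theta=me_{789}$, and $A$ is $-16m^2$ on $\Span(e_7,e_8,e_9)$
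    and $-4m^2$ on its complement.
  \item[Type II.] $\theta=m(e_{12}+e_{34})e_5$, and $A$ is $-36m^2$ on
    $\Span(e_1,\dots,e_4)$ and $0$ on its complement.
  \item[Type III.] $\theta=m\w e_9+\psi$ with $\psi\in\Psi$, $|\psi|^2=12m^2$,
    and $A$ is $-36m^2$ on $\Span(e_7,e_8)$ and $-144m^2$ on its complement.
  \end{description}
\end{df}

The support of $\theta$ has dimension 0, 3, 5 and 7, respectively.
The forms $\theta$ of a given type and norm constitute one $\mathrm{O}(9)$-orbit.
In every case $m^2$ and the eigenspaces of $A$ can be read off from $\theta$.
So {\it in a standard datum $A$ is determined by $\theta$}.

\section{The abelian case}

In this section we consider a null datum with $\dim E=7$ and $\h$ abelian.
We use $\rho$ and $\Lambda$ of Lemma \ref{lem:abelian}.

\subsection{Clifford module structure}

If $\h=0$ we set $W'=W$ and $\Sigma'=\Sigma$.
Suppose $0\ne\xi\in\h$ and write $\xi=\sum_jm_je_{2j-1}e_{2j}$.
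As $\xi E=0$, at least seven of the 16 sums $\sum_j\epsilon_jm_j$ vanish.
If one, three or four of the $m_j$ are non-zero, at most 0, 4 or 6 of the sums
vanish, respectively.
So we may assume $\xi=e_{12}+e_{34}$.
In this case we set $W'=\Span(e_5,\dots,e_9)$ and $\Sigma'=\ker\xi$.
Then $E\subset\Sigma'$ and $\dim\Sigma'=8$.
Every element of $\h$ is skew on $\Sigma'$ and annihilates $E$. So it
annihilates $\Sigma'$, and therefore also $W'$.

In both cases $\Sigma'$ is preserved by $\theta$, $\rho$ and $W'$, and $W'$ is
preserved by $\rho$ and $A$.
For a unit spinor $s\in E$, the element $f(s,s)$ acts as $\rho$ on $W'$ and on
$\Sigma'$.
Since $\Lambda xs=(3\theta x+x\theta)s-(\rho.x)s$, it follows from \eqref{eq:f} that
\begin{equation}\label{eq:compress}
  \la\Lambda xs,ys\ra=-2(\rho.x|y)\qquad(x,y\in W').
\end{equation}
Define $J_s:W'\oplus W'\to\Sigma'$ by $J_s(x,y)=xs+\Lambda ys$.
By \eqref{eq:rot},
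$$
  \Lambda J_s=J_sT,\qquad T(x,y):=(Ay-\rho.\rho.y,\ x-2\rho.y).
$$
By \eqref{eq:compress}, \eqref{eq:rot} and
$\la\Lambda ys,\Lambda y's\ra=-\la\Lambda^2ys,y's\ra$, the inner product pulled
back by $J_s$ does not depend on the unit spinor $s\in E$.
Let $P$ be the quotient of $W'\oplus W'$ by its radical.
Then $T$ is a skew operator on $P$, and $P=W'+TW'$, where $x\in W'$ is
identified with $(x,0)$. We have
\begin{equation}\label{eq:hurwitz}
  J_s^TJ_t+J_t^TJ_s=2\la s,t\ra\quad\text{on }P\qquad(s,t\in E).
\end{equation}
Thus we can argue as in Hurwitz's theory of compositions of quadratic forms.

\begin{lem}\label{lem:clifford}
  Either $\Lambda=0$ on $\Sigma'$, or $\h=0$ and $\Lambda^2=-m^2$ with $m>0$.
  In the latter case each $J_s$ with $s\ne0$ is bijective, and
  $J_{s_1}^TJ_{s_2}\pm J_{s_3}^TJ_{s_4}$ is skew of rank 8 for orthonormal
  $s_1,\dots,s_4\in E$.
\end{lem}

\pf
Let $s\in E$ be a unit spinor.
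The complement of $J_sP$ in $\Sigma'$ is $\Lambda$-invariant and is contained in
$(Ws)^\perp$. So $\Lambda$ vanishes on it by (2) of Lemma \ref{lem:chiral}.
Suppose $-m^2\neq0$ is an eigenvalue of $\Lambda^2$ on $\Sigma'$.
Then every $J_s$ maps $P_m:=\ker(T^2+m^2)$ onto the corresponding eigenspace.
Let $s_1,\dots,s_7$ be an orthonormal basis of $E$.
By \eqref{eq:hurwitz} the operators $J_{s_1}^TJ_{s_j}$ with $j\geq2$ are six
anticommuting complex structures on $P_m$. They commute with the complex
structure $T/m$.
So $P_m$ is a module over the complex Clifford algebra $M_8(\C)$, and
$\dim P_m\geq16$. This proves the first assertions.
The complex structures $J_{s_1}^TJ_{s_2}$ and $J_{s_3}^TJ_{s_4}$ commute.
Their product is an involution which anticommutes with $J_{s_1}^TJ_{s_5}$, so
it is traceless. This gives the rank.
\qed

\begin{lem}\label{lem:typeII}
  If $\Lambda=0$ on $\Sigma'$, then the datum is standard of type 0 or II.
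\end{lem}

\pf
If $\h=0$, then $3\theta=\rho$ forces $\theta=\rho=0$, and hence $\theta'=0$ and $A=0$.
Let $\h\ne0$. On $E$ we have $3\theta=\rho=-\theta$.
So the skew operators $\theta$ and $\rho$ vanish on $E$, and therefore on $\Sigma'$.
Let $\Lambda^2_-$ be the space of anti-self-dual forms on $\Span(e_1,\dots,e_4)$.
Since $\theta$ and $\rho$ commute with $\xi$,
$$
  \theta\in\xi W'\oplus\Lambda^2_-W'\oplus\Lambda^3W',\qquad
  \rho\in\R\xi\oplus\Lambda^2_-\oplus\so(W'),
$$
where $\Lambda^2_-W'$ is the span of the products.
In each sum the last two summands together act faithfully on $\Sigma'$.
So $\theta=\xi u$ with $u\in W'$, and $\rho\in\R\xi$. In particular $\theta'=0$.
Now \eqref{eq:M} reads $9\theta^2xs=(Ax)s$.
Since $\theta^2=-4|u|^2$ on the complement of $\Sigma'$, we obtain the stated $A$.
\qed

\subsection{A trace formula for the multiplicity}

\begin{prop}\label{prop:abelian}
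  A null datum with $\dim E=7$ and $\h$ abelian is standard.
\end{prop}

\pf
It remains to exclude the case $\h=0$, $\Lambda^2=-m^2\neq0$.
Let $s\in E$ be a unit spinor. Since $\Lambda s=-4\rho s$, we have $\rho\neq0$.
By \eqref{eq:rot}, $\Lambda ys\in Ws$ for $y\in\rho.W$. Then
\eqref{eq:compress} shows
\begin{equation}\label{eq:plane}
  \Lambda ys=-2(\rho.y)s\qquad(y\in\rho.W).
\end{equation}
Let $W_0$ be the kernel of $\rho$ on $W$.
Then $\Sigma=J_sP=Ws+\Lambda W_0s$, so $\dim W_0\geq7$.
Hence $\dim W_0=7$ and $P=W\oplus TW_0$.
As $|\Lambda s|=m$, we may choose the basis so that $\rho=\frac m4I$ with $I=e_{89}$.

The operator $O=I\Lambda/m$ is orthogonal, and its trace does not depend on $\theta$:
\begin{equation}\label{eq:trace}
  \tr O=\tfrac3m\tr(I\theta)-\tfrac14\tr(I^2)=4 .
\end{equation}
So the eigenvalue 1 of $O$ has multiplicity at most 10. If the multiplicity is 10,
then $O=-1$ on the complement of the eigenspace.
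The eigenspace is $\ker(\Lambda+mI)$. It is $I$-invariant because
$\Lambda^2=-m^2$. It contains $E$, and by \eqref{eq:plane} it contains $e_8E$
and $e_9E$. Therefore it contains
$$
  Z=E+IE+e_8E+e_9E .
$$
This is a module for the Clifford algebra of $\Span(e_8,e_9)$, so $\dim Z$ is 8 or 10.
The $I$-invariant subspace $E_c=E\cap IE$ has dimension at least $14-\dim Z$.

\paragraph{Case $\dim Z=10$.}
Here $\Lambda=-mI$ on $Z$ and $\Lambda=mI$ on $Z^\perp$, so $\Lambda$ commutes with $I$.
Hence $J_{Is}=IJ_s$ on the 14-dimensional space $W_0\oplus TW_0$ for $s\in E_c$.
Choose $s,t\in E_c$ such that $s,Is,t,It$ are orthonormal.
Then $W_0\oplus TW_0$ is isotropic for the skew form given by
$J_{Is}^TJ_t+J_s^TJ_{It}$.
This form has rank 8 on a 16-dimensional space, so its isotropic subspaces have
dimension at most 12. This is a contradiction.

\paragraph{Case $\dim Z=8$.}
The 1-eigenspace of $e_8$ on $Z$ has dimension 4, and $\dim E_c\geq6$.
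So there are orthonormal $s,t\in E_c$ fixed by $e_8$. Then $s,t,Is,It$ are
orthonormal.
The 7-dimensional spaces $W_0s$ and $W_0t$ lie in the 8-dimensional
$(-1)$-eigenspace of $e_8$.
Hence $X=\{x\in W_0\mid xs\in W_0t\}$ has dimension at least 6.
If $xs=yt$ with $x,y\in W_0$, then also $xIs=yIt$.
So $J_t^TJ_s-J_{It}^TJ_{Is}$ annihilates $X$.
It commutes with $T$, so it annihilates $X\oplus TX$, which has dimension at
least 12. This again contradicts Lemma \ref{lem:clifford}.
\qed

\section{The non-abelian case}

In this section we consider a null datum with $\dim E=7$ and $\h$ non-abelian.
Let $\kk$ be a simple ideal of the compact Lie algebra $\h$, and let $\pi(s,t)$
be the orthogonal projection of $f(s,t)$ to $\kk$.
The average of $f(s,s)$ commutes with $\h$.
So $\pi:\Sym^2E\to\kk$ is a non-zero equivariant map, while $f-\pi$ and
$c:=\kappa-\pi$ are $\kk$-invariant bilinear maps whose values commute with $\kk$.

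\subsection{Simple ideals}

\begin{lem}\label{lem:cases}
  We have $E=E_1\oplus E_0$, where $E_1$ is irreducible under $\kk$ and $E_0$ is
  trivial. One of the following holds.
  \\
  (a) $\kk=\su(3)$, $W=\C^3\oplus\R^3$, $E_1=\C^3$ and $\dim E_0=1$.
  \\
  (b) $\kk=\su(2)$, $W=\ul4+5\cdot\ul1$, $E_1=\ul4$ and $\dim E_0=3$.
  \\
  (c) $\kk=\su(2)$, $W=2\cdot\ul4+\ul1$, $E_1=\ul4$ and $\dim E_0=3$.
  \\
  (d) $\kk=\su(2)$, $W=2\cdot\ul3+3\cdot\ul1$, $E_1=\ul3$ and $\dim E_0=4$.
\end{lem}

\pf
Since $\pi\ne0$, the adjoint module occurs in $\Sym^2E$.
Apart from $\su(2)$ and $\su(3)$, the compact simple Lie algebras with a
non-trivial module of dimension at most 7 are $\so(5)$, $\so(6)$, $\so(7)$ and
$G_2$. For them $E$ is the natural module plus trivial ones, and the adjoint
module does not occur in $\Sym^2E$.
If $\kk=\su(3)$, then $E=\C^3\oplus\R$. In this case $W$ does not contain the
adjoint module, for otherwise $\Sigma$ would be twice the adjoint module.
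This gives (a).

Let $\kk=\su(2)$. For odd $d$ the module $\ul3$ does not occur in $\Sym^2\ul d$.
So $E$ is one of $\ul4+\ul3$, $2\cdot\ul3+\ul1$, $\ul4+3\cdot\ul1$ and
$\ul3+4\cdot\ul1$.

Suppose $E=\ul4+\ul3$, and let $s\in\ul4$, $t\in\ul3$.
The center of $\mathrm{SU}(2)$ shows $\kappa(s,t)=0$.
So \eqref{eq:jacobi} gives $\pi(s,s)t=-c(s,s)t$.
Thus $\pi(s,s)$ commutes with $\kk$ on $\ul3$, and $\pi=0$, a contradiction.

Suppose $E=(\ul3\otimes\R^2)\oplus\R u$, and identify $\ul3$ with $\kk$.
Let $s=x\otimes a$ and $t=y\otimes b$, where $x,y$ and $a,b$ are orthonormal pairs.
The skew operator $\kappa(s,s)=c(s,s)$ annihilates $s$, and hence all of
$\ul3\otimes a$. So $\kappa(s,s)t\perp\ul3\otimes a$.
On the other hand, $\kappa(s,t)=\pi(s,t)=\lambda[x,y]$ for a constant $\lambda$.
Now $\kappa(s,s)t+2\kappa(s,t)s=0$ gives $\lambda=0$, so $\pi$ vanishes on
$\ul3\otimes\R^2$.
We can then choose $a,b$ such that $\pi(u,s)$ is a non-zero multiple of $x$ and
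$\pi(u,t)=0$. In \eqref{eq:jacobi} only the term $\pi(u,s)t\neq0$ survives,
a contradiction.

In the two remaining cases the table in Section \ref{sec:app} leaves (b), (c),
(d), and the pair $E=\ul3+4\cdot\ul1$, $W=2\cdot\ul4+\ul1$.
For this pair the equivariant map $\xi\mapsto v_\xi$ vanishes on $\kk$.
Since $\xi\theta$ preserves isotypic components for $\xi\in\kk$, Lemma
\ref{lem:F} gives $\pi(E_0,E_1)=0$. Hence $\pi=0$, a contradiction.
\qed

\begin{lem}\label{lem:z}
  In the cases (a), (b) and (c) the following hold.
  \\
  (1) $\kappa(s,t)E=0$ for $s,t\in E_0$.
  \\
  (2) $\theta E_1\neq0$.
  \\
  (3) There is $z\in\h$ which commutes with $\kk$, annihilates $E_0$ and is
  invertible on $E_1$.
  \\
  (4) For $s,t\in E_0$ the element $f(s,t)$ commutes with $\kk$ and $z$.
\end{lem}

\pf
For $s,t\in E_0$ the operator $\kappa(s,t)$ commutes with $\kk$, so it preserves $E_0$.
We claim that it vanishes there. This is clear if $\dim E_0=1$.
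If $\dim E_0=3$, then $\kappa(s,s)s=0$ implies
$\kappa(s,s)u=\la l,s\ra\,s\times u$ for some $l\in E_0$.
For $t\perp l$ the element $f(l,t)\in\h$ annihilates $l$ by equivariance, but it
maps $l$ to $\frac12|l|^2t\times l$. So $l=0$, and the claim follows.
Since the $\kk$-module $E_1$ does not occur in $\h$, we have $\kappa(E_0,E_1)=0$.
Then \eqref{eq:jacobi} gives $\kappa(E_0,E_0)E_1=0$ and $\kappa(E_1,E_1)E_0=0$.
This proves (1).

Choose unit spinors $s\in E_0$ and $d\in E_1$ with $\pi(d,d)\ne0$, and set
$$
  z=f(d,d)-\pi(d,d)-f(s,s)=\kappa(d,d)-\pi(d,d)-\kappa(s,s).
$$
Then $z\in\h$ commutes with $\kk$, $zE_0=0$ and $zd=-\pi(d,d)d$.
The adjoint module does not occur in $W$, so $v_\xi=0$ for $\xi\in\kk$.
By Lemma \ref{lem:F}, $\la zd,\theta d\ra=|\pi(d,d)|^2\neq0$.
This proves (2) and (3), and (4) follows by equivariance.
\qed

\subsection{Determination of the data}

We use the forms $\w$, $\Omega$ and the space $\Psi$ of Section 2.4.
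Let $\R^3=\Span(e_7,e_8,e_9)$, with rotation algebra $\so(3)$.
Write $\Sigma=\Sigma_1\oplus\Sigma_3$, where $\Sigma_1$ is the 4-dimensional
space of $\su(3)$-invariants. Its weights are those with
$\epsilon_1=\epsilon_2=\epsilon_3$.
In this subsection $I$ denotes $-e_{123456}$, which acts as $\pm e_{789}$.
It is a complex structure which commutes with $\R^3$ and anticommutes with
$e_1,\dots,e_6$.
The weights show the following facts.
\begin{itemize}
\item On $\Sigma_1$ we have $e_{12}=e_{34}=e_{56}=I$, and on $\Sigma_3$ we have $\w=-I$.
\item $\R\w\oplus\so(3)$ acts faithfully on $\Sigma_1\simeq\C^2$ as $\uu(2)$.
\item On $\Sigma_1$ the space $\Psi$ acts as zero, and $\mathrm{Re}(\alpha\Omega)$
  is invertible if $\alpha\neq0$.
\end{itemize}

\begin{prop}\label{prop:nonabelian}
  In the case (a) the datum is standard of type I, and in the case (d) it is
  standard of type III. The cases (b) and (c) do not occur.
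\end{prop}

\pf
Throughout the proof $s$ is a unit spinor in $E_0$.

\paragraph{Case (a).}
The element $z$ lies in the centralizer $\R\w\oplus\so(3)$ of $\kk$ and
annihilates $s\in\Sigma_1$.
So we may assume $z=a\w+be_{78}$ with $a,b\neq0$.
The invariance under $\kk$ and $z$ gives $\theta=e_9(u\w+me_{78})$ with
$u,m\in\R$, and $f(s,s)\in\Span(\w,e_{78})$.
Hence $\theta'=[f(s,s),\theta]=0$.
Since $E_1\otimes\C$ is stable under $\kk$ and $z$, it contains a spinor of
weight $(1,1,-1,\epsilon_4)$ for some $\epsilon_4$.
Here $\mu=u+\epsilon_4m$ is non-zero by (2) of Lemma \ref{lem:z}.
As $A$ commutes with $\kk$, it is a scalar on $\C^3$.
Lemma \ref{lem:weight} for $j=1,3$ gives $(6u-2\mu)^2=(6u+2\mu)^2$, so $u=0$.
The same lemma shows that $A$ is as in type I.

\paragraph{Case (b).}
Let $\kk=\su(2)\subset\su(3)$ act on $\Span(e_1,\dots,e_4)$ and set
$\w_4=e_{12}+e_{34}$.
The centralizer of $\kk$ is $\su(2)\oplus\so(5)$, so we may assume
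$z=r\w_4+ae_{56}+be_{78}$.
The $\kk$-invariant spinors have weights with $\epsilon_1=\epsilon_2$, and $z$
has the eight eigenvalues $i(\pm2r\pm a\pm b)$ on them.
At least three of these vanish. So exactly two of $2r,a,b$ are non-zero, and
these two have the same absolute value.
The common kernel $\Sigma_0\supset E_0$ of $\kk$ and $z$ has dimension 4.

Suppose $r=0$. The groups generated by $\kk$ and by $z$ contain $-1$ on
$\Span(e_1,\dots,e_4)$ and on $\Span(e_5,\dots,e_8)$, respectively.
Hence $\theta=e_9\sigma$, and both $\sigma$ and $f(s,s)$ lie in $\so(e_9^\perp)$.
Each of $e_{1234}$ and $e_{5678}$ acts by opposite signs on $\Sigma_0$ and on $E_1$.
So we may assume $e_9=1$ on both spaces.
As $s,\sigma s\in\Sigma_0$, we have $\sigma_sE_1=0$.
By Lemma \ref{lem:chiral}, $\kappa(s,s)=4\theta$ on $E_1$.
This contradicts (1) and (2) of Lemma \ref{lem:z}.

Suppose $r\neq0$. We may assume $z=\w_4-2e_{56}$, so that $\Sigma_0=\Sigma_1$.
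The invariance under $\kk$ and $z$ gives
$$
  \theta=\w_4u+e_{56}u'+\lambda e_{789}+\mathrm{Re}(\alpha\Omega),\qquad
  f(E_0,E_0)\subset\Span(\w_4,e_{56})\oplus\so(3),
$$
with $u,u'\in\R^3$.
The skew operators in $\kappa(E_0,E_0)$ preserve $\Sigma_1$ and vanish on its
hyperplane $E_0$, so they vanish on $\Sigma_1$.
The part of $\kappa(s,s)$ which anticommutes with $I$ is
$\mathrm{Re}(\alpha\Omega)$. Hence $\alpha=0$.
For $t\in E_0$ with $t\perp s$, the element $f(s,t)$ annihilates $\Sigma_1$, so
it is a multiple of $z$. It also annihilates $E_1$, so it is zero.

By \eqref{eq:F} it follows that the quadratic form of $\xi\wedge\theta+2v_\xi$ is
constant on the unit sphere of $E_0$ for every $\xi$.
No non-zero vector of $\R^3$ has this property, since both of its eigenspaces in
$\Sigma_1$ meet $E_0$.
For $\xi=e_{78}$ the operator acts on $\Sigma_1$ as $2\lambda e_9$ plus a scalar,
so $\lambda=0$.
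For $\xi=e_{56}$ it then acts as $2(u'-u)$, so $u'=u$.
Thus we may assume $\theta=m\w e_9$.
Since $f(s,s)=-\theta$ on $\Sigma_1$, its $\so(3)$-component is a multiple of
$e_{78}$. Hence $\theta'=0$.
Now apply Lemma \ref{lem:weight} with $x=e_5$.
On $E_0$ we have $\epsilon_1=\epsilon_2=\epsilon_3$ and get $Ae_5=0$.
On $E_1$ we have $\epsilon_1=-\epsilon_2$ and get $Ae_5=-16m^2e_5$.
So $\theta=0$, a contradiction.

\paragraph{Case (c).}
Let $e_9$ span the trivial summand of $W$.
The center of $\mathrm{SU}(2)$ acts as $-1$ on $e_9^\perp$.
So $\theta=e_9\sigma$, both $\sigma$ and $f(s,s)$ lie in $\so(e_9^\perp)$, and we
may assume $e_9=1$ on $E_0$ and $e_9=-1$ on $E_1$.
By Lemma \ref{lem:chiral}, $\kappa(s,s)=4(\sigma-\sigma_s)$ on $E_0$.
Hence $\sigma t\in\R s$ for all orthonormal $s,t\in E_0$.
Since $\dim E_0=3$, this gives $\sigma E_0=0$ and $\sigma_s=0$.
Then $\kappa(s,s)=2\sigma=-2\theta$ on $E_1$, which contradicts Lemma \ref{lem:z}.

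\paragraph{Case (d).}
We may assume $\kk=\so(3)_\Delta$. Then $E_0=\Sigma_1$, $E_1\subset\Sigma_3$, and
the centralizer of $\kk$ is $\R\w\oplus\so(3)=\uu(2)$.
For $t,t'\in E_0$ the operator $\kappa(t,t')$ is skew and commutes with $\kk$.
So it annihilates $E_1=\ul3$ and preserves $E_0$.
Thus $(\theta,\theta',A,E_0)$ is a null datum. Let $\h_0\subset\uu(2)$ be its Lie algebra.
On $E_0\times E_1$ the map $\pi$ is the product of a non-zero linear form on
$E_0$ and an isomorphism $E_1\simeq\kk$.
By equivariance $\h_0$ annihilates this linear form, so $\dim\h_0\leq1$.
Lemma \ref{lem:abelian} shows $\h_0E_0=0$, and hence $\h_0=0$.
So $f(t,t')=\la t,t'\ra\rho$ on $E_0$, with $\rho\in\uu(2)$ and $(\theta+\rho)E=0$.

By the invariance under $\kk$ we may write
$$
  \theta=m\w e_9+\lambda e_{789}+\mathrm{Re}(\alpha\Omega)+\psi,\qquad\psi\in\Psi .
$$
Since $\theta=-\rho$ commutes with $I$ on $\Sigma_1$, we get $\alpha=0$.
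As in Case (b), \eqref{eq:F} with $\xi=e_{78}$ gives $\lambda=0$.
Let $L=\pm e_{78}$ be the 2-form which acts as $Ie_9$.
Then $\rho=-3mL$, and therefore $\theta'=0$.
On $\Sigma_3$ we have $\theta+\rho=\psi-4mL$.
This annihilates $E_1$ and $\psi$ commutes with $L$, so $\psi^2=-16m^2$ on $E_1$.
Since $\Sigma_3$ is irreducible under $\kk\oplus\so(3)$, which commutes with
$\psi$, we have $\psi^2=-16m^2$ on all of $\Sigma_3$.
Taking the trace we obtain $|\psi|^2=12m^2$. Here $m\neq0$, since $\theta\ne0$.

Finally, $3\theta-\rho$ is $12mL$ on $\Sigma_1$ and $3\psi$ on $\Sigma_3$, so its
square is $-144m^2$.
By \eqref{eq:rot}, $Ax=-144m^2x$ for $x\perp e_7,e_8$.
If $x\in\Span(e_7,e_8)$, then $x$ anticommutes with $\theta=3mL$ on $\Sigma_1$,
and \eqref{eq:M} gives $Ax=-36m^2x$.
\qed

\medskip

Propositions \ref{prop:abelian} and \ref{prop:nonabelian} give the following.

\begin{thm}\label{thm:standard}
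  Every null datum with $\dim E=7$ is standard.
\end{thm}

\section{Application to backgrounds}

In this section we suppose that $M$ is a simply connected background with
$N=23$, and we derive a contradiction.
Fix $p\in M$, set $\varphi=F_p$, and let $\st\subset\so(V)$ be the stabilizer
of $\varphi$.

\subsection{Invariance of the Killing spinors}

\begin{lem}\label{lem:generic}
  The set $\U$ of null vectors $n$ with $\dim E_n=7$ is open and dense.
\end{lem}

\pf
The symplectic complement $\KS^\perp$ has dimension 9, and
$\dim E_n=7+\dim(\KS^\perp\cap\Sigma_n)$ since $\Sigma_n$ is Lagrangian.
Two independent null vectors are not orthogonal, so a non-zero spinor is
annihilated by at most one null direction.
Therefore the directions with $\KS^\perp\cap\Sigma_n\neq0$ form a closed
semialgebraic set of dimension at most $\dim\mathbb{P}(\KS^\perp)=8$ in the
9-sphere of null directions.
\qed

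\begin{prop}\label{prop:invariant}
  The subspace $\KS$ is invariant under $\st$.
\end{prop}

\pf
Let $\gamma\in\exp\st$.
By Theorem \ref{thm:standard}, for $n\in\U$ we have $\theta'_n=0$, and $A_n$ is
determined by $\theta_n$.
Since $\gamma$ carries $\theta_n$ to $\theta_{\gamma n}$, the curvature tensors
$R_p$ and $\gamma R_p$ have the same Jacobi operator on $n^\perp/\R n$ for
$n\in\U\cap\gamma\U$, and hence for all $n$.
They have the same Ricci tensor by the field equations.
The Weyl tensors for which all these Jacobi operators vanish form a proper
submodule of an irreducible $\so(V)$-module. So $\gamma R_p=R_p$.

Similarly, by the field equations $\gamma(\nabla F)_p-(\nabla F)_p$ lies in the
kernel of the skew-symmetrization and contraction
$V\otimes\Lambda^4V\to\Lambda^5V\oplus\Lambda^3V$.
This kernel is irreducible.
It contains $\bar n\otimes\bar ne_{123}$, for which the component $\theta'_n$ is
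non-zero, whereas all components $\theta'_n$ of the difference vanish.
So $\gamma(\nabla F)_p=(\nabla F)_p$.

We pass to higher derivatives as in Singer's theory of homogeneous spaces \cite{Si}.
By Theorem \ref{thm:ksa} there are Killing fields $K_X$ preserving $F$,
depending linearly on $X\in V$, with value $X$ at $p$.
Set $\lambda(X)=(\nabla K_X)_p$.
If a tensor field $\tau$ is preserved by all $K_X$, then
$(\nabla_X\tau)_p=\lambda(X).\tau_p$.
If moreover $\st$ annihilates $\tau_p$, then for $\xi\in\st$ we have
\begin{equation}\label{eq:singer}
  (\xi.(\nabla\tau)_p)(X)=\big([\xi,\lambda(X)]-\lambda(\xi.X)\big).\tau_p .
\end{equation}
Taking $\tau=F$ we see that $[\xi,\lambda(X)]-\lambda(\xi.X)\in\st$.
Therefore \eqref{eq:singer} vanishes for every such $\tau$.
By induction, $\st$ annihilates $(\nabla^kR)_p$ and $(\nabla^kF)_p$ for all $k$.

Since $M$ is locally homogeneous, it has an analytic structure in which the
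metric and $F$ are analytic.
As $M$ is simply connected, $\KS$ is then the common kernel of the curvature of
$D$ and all of its covariant derivatives at $p$
(cf.~\cite[Chapter II, Section 10]{KN}).
These are equivariant polynomials in the $(\nabla^kR)_p$ and $(\nabla^kF)_p$.
So their common kernel is invariant under $\st$.
\qed

\subsection{A rotation preserving the flux}

We use two elementary facts.
First, let $V_0$ be a Lorentzian space of odd dimension and let
$a\in\Lambda^kV_0$ with $0<k<\dim V_0$.
If $\iota_na$ vanishes on $n^\perp$ for all $n$ in a non-empty open subset of the
null cone, then $a=0$.
For, it then vanishes for all null $n$, and $\Lambda^kV_0$ is irreducible.

Second, let $G\subset\mathrm{O}(9)$ be a compact subgroup which fixes $\theta$.
The $G$-fixed points of the orbit $\mathrm{O}(9)\theta$ form a submanifold, whose
tangent space at $\theta$ is $(\so(9).\theta)^G=\so(9)^G.\theta$.
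So the $G$-fixed points near $\theta$ lie in the orbit of $\theta$ under the
connected centralizer of $G$.

\begin{prop}\label{prop:rotation}
  There are orthonormal spacelike vectors $x,y\in V$ with $xy\in\st$.
\end{prop}

\pf
If $\theta_n=0$ for all $n\in\U$, then $\varphi=0$ and there is nothing to prove.
Otherwise choose $n\in\U$ such that the support of $\theta_n$ has maximal dimension.
Then the type is I, II or III, and it is the same for all null vectors near $n$.

By Sections 3 and 4, in the basis of Definition \ref{df:types} the algebra $\h$
contains
$$
  \kk=\su(3),\qquad\kk=\R(e_{12}+e_{34}),\qquad\kk=\so(3)_\Delta
$$
in the types I, II and III, respectively.
The stabilizer of $n$ in $\so(V)$ is $\so(W)\ltimes W$, and conjugation by the
second factor amounts to a change of $\bar n$.
By Remark \ref{rem:lift} the elements of $\kk$ lift to $\st$.
In the types I and III we apply the Levi--Malcev theorem. In the type II we take
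the semisimple part of a lift, which belongs to the algebraic Lie algebra $\st$.
In all cases we can thus choose $\bar n$ such that $\kk\subset\st$.

Let $V_0$ be the subspace of $V$ annihilated by $\kk$.
It is Lorentzian, of dimension 5, 7 and 5, respectively.
Let $n'\in V_0$ be null and near $n$. We identify $n'^\perp/\R n'$ with $W$ by a
Lorentz transformation of $V_0$ close to the identity.
Then $\theta_{n'}$ is $\kk$-invariant. By the second fact above, it is a multiple
of a form in the orbit of $\theta_n$ under the connected centralizer of $\kk$.
So it has the same normal form, up to a rotation of $W\cap V_0$.
We expand $\varphi$ in $\kk$-invariant forms on $V_0^\perp$ with coefficients in
the exterior algebra of $V_0$, and apply the first fact to the coefficients.

\paragraph{Type I.}
We obtain $\varphi=a\,\w\wedge\w+\varphi_0$ with $a\in\R$ and
$\varphi_0\in\Lambda^4V_0$. So $e_{12}\in\st$.

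\paragraph{Type II.}
We obtain $\varphi=ae_{1234}+(e_{12}+e_{34})\wedge b$ with $b\in\Lambda^2V_0$.
Again $e_{12}\in\st$.

\paragraph{Type III.}
Let $\psi_1,\psi_2$ be an orthonormal basis of $\Psi$. We obtain
$$
  \varphi=a\,\w\wedge\w+\w\wedge b+\psi_1\wedge u_1+\psi_2\wedge u_2,\qquad
  b\in\Lambda^2V_0,\quad u_1,u_2\in V_0 .
$$
Regard $b$ as the skew endomorphism $v\mapsto\iota_vb$.
The relation $|\psi|^2=12m^2$ says that the quadratic form
$$
  (u_1|v)^2+(u_2|v)^2-12(bv|bv)
$$
vanishes on an open subset of the null cone of $V_0$.
So it is a multiple of $(v|v)$.
It follows that $Y=\{u_1,u_2\}^\perp\subset V_0$ is a full eigenspace of $b^2$,
and $\dim Y\geq3$.

It suffices to find a $b$-invariant spacelike plane in $Y$, since the rotation
of such a plane annihilates $b$, $u_1$ and $u_2$.
By the normal forms in $\so(1,4)$ there is a $b$-invariant spacelike plane
$Q\subset V_0$, and $b^2$ is a scalar on $Q$.
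If $Q\subset Y$ we are done.
Otherwise $Y=Q^\perp\simeq\R^{1,2}$.
An element of $\so(1,2)$ with scalar square is zero, so in this case any
spacelike plane in $Y$ will do.
\qed

\medskip

We can now state the main result.

\begin{thm}\label{thm:main}
  There is no simply connected background of eleven-dimensional supergravity
  with exactly 23 linearly independent Killing spinors.
\end{thm}

\pf
Suppose $N=23$. By Propositions \ref{prop:invariant} and \ref{prop:rotation},
the space $\KS$ is invariant under an operator $xy$ with $(xy)^2=-1$.
So $\dim\KS$ is even, a contradiction.
\qed

\begin{rem}
  The theorem applies to any simply connected open subset of a background.
  So a background with at least 23 Killing spinors has at least 24 locally and
  on its universal cover. The plane waves with $N=24$ in \cite{CLP,GH} show that
  24 cannot be replaced by a larger number.
  We make no assertion on the number of Killing spinors which descend to a quotient.
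\end{rem}

\begin{rem}\label{rem:21}
  For $N=21$ one has to consider null data with $\dim E=5$.
  Then the proof of Lemma \ref{lem:clifford} only shows that the non-zero
  eigenspaces of $\Lambda^2$ have dimension at least 8, and the list in
  Lemma \ref{lem:cases} changes.
  The arguments of this paper do not settle that case.
\end{rem}

\section{Appendix}\label{sec:app}

The following table lists the non-trivial real $\su(2)$-modules $W$ of dimension 9
and the corresponding decompositions of $\Sigma$.
If the weights of $W$ are $0,\pm w_1,\dots,\pm w_4$, then the weights of $\Sigma$
are $\frac12(\pm w_1\pm w_2\pm w_3\pm w_4)$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l||l|l}
  W & \Sigma & W & \Sigma\\ \hline
  \ul3+6\cdot\ul1 & 4\cdot\ul4
  & 2\cdot\ul4+\ul1 & 2\cdot\ul4+\ul3+5\cdot\ul1\\
  \ul4+5\cdot\ul1 & 2\cdot\ul4+8\cdot\ul1
  & \ul5+\ul3+\ul1 & 2\cdot\ul5+2\cdot\ul3\\
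  \ul5+4\cdot\ul1 & 2\cdot\ul8
  & \ul8+\ul1 & \ul8+\ul5+3\cdot\ul1\\
  2\cdot\ul3+3\cdot\ul1 & 4\cdot\ul3+4\cdot\ul1
  & 3\cdot\ul3 & \ul8+2\cdot\ul4\\
  \ul4+\ul3+2\cdot\ul1 & 2\cdot\ul4+2\cdot\ul3+2\cdot\ul1
  & \ul5+\ul4 & \ul8+\ul5+\ul3\\
  \ul7+2\cdot\ul1 & 2\cdot\ul7+2\cdot\ul1
  & \ul9 & \ul{11}+\ul5
\end{array}
$$

\end{document}
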